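\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\medskip{\em #1}}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\title{Exponentially small pits\\ without Diophantine conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the entire functions
$$f_\alpha(z)=\sum_{n=0}^\infty c_ne^{2\pi i\alpha n^2}z^n$$
of finite positive order. For smooth $c_n$, in particular for $c_n=1/n!$, and for every irrational $\alpha$, we find $\log|f_\alpha|$ with a sharp error term and no exceptional set. The zeros are well separated and the pits are exponentially small, which solves a problem of Eremenko and Ostrovskii. For arbitrary $c_n$ a similar formula holds for all $\alpha$ outside a set of Hausdorff dimension zero. If $|c_n|=1/n!$, its error is $O(|z|^{1/3+\epsilon})$ for almost every $\alpha$, and the exponent $1/3$ is best possible.

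MSC Primary: 30D15, 30D20, 30B10.
\end{abstract}

Littlewood and Offord \cite{LO} discovered that an entire function of finite positive order whose Taylor coefficients are given random signs is large everywhere except in small ``pits'' around its zeros. The classical deterministic substitute for random signs is a quadratic phase. Write $e(t)=e^{2\pi it}$, and associate with an entire function $f(z)=\sum c_nz^n$ the functions
$$f_\alpha(z)=\sum_{n=0}^\infty c_ne(\alpha n^2)z^n,\qquad \alpha\in\R.$$
For some quadratic irrationals $\alpha$ and regular $c_n$, the pits of $f_\alpha$ are exponentially small by the work of Nassif \cite{N} and Littlewood \cite{L}.

Eremenko and Ostrovskii \cite[Theorem 3]{EO} removed the arithmetic condition. For $c_n=1/n!$ and every irrational $\alpha$ they proved that $\log|f_\alpha(z)|=|z|+o(|z|)$ outside some discs, and their Theorem 5 does the same for other orders. However, the radii $r_k$ of the discs centered in $|z|\le r$ are only shown to satisfy $\sum r_k^\eta=o(r^\eta)$, for any given $\eta>0$. They observed that exponentially small discs would follow from a good separation of the zeros, posed this as a problem, and asked in particular whether multiple zeros can occur.

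Their theorem was extended to polynomial phases in \cite{BNS} and to Wiener sequences in \cite{BBS1}, with the same kind of exceptional set. Under Diophantine conditions on $\alpha$, Benatar, Borichev and Sodin \cite{BBS2} proved that the zeros of $f_\alpha$ are equidistributed on local scales, which for $c_n=1/n!$ go down to $\sqrt{r\log r}$. Recently Xie and Zhang \cite{XZ} answered the question on multiple zeros: for $c_n=1/n!$ and every real $\alpha$, all zeros are simple and have distinct moduli. Their main theorems do not estimate the gaps or the size of $|f_\alpha|$.

In the first part of this paper the coefficients are smooth, the order is any positive number, and $\alpha$ is {\em any} irrational number. Theorem~1 determines $|f_\alpha|$ both outside and inside the pits, and shows that they are exponentially small. Theorem~2 locates the zeros and gives the exact order of their separation. In the second part we drop all regularity assumptions and return to the generality of Littlewood and Offord. Theorem~3 extends the formula for $|f_\alpha|$ to {\em every} $f$ of finite positive order, for all $\alpha$ outside a set of dimension zero. It also bounds the dimension of the set where a given error term fails. Theorem~4 shows that this bound is exact when $|c_n|=1/n!$.

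We denote by $\mu(r)=\max_n|c_n|r^n$ the maximal term, and by $\nu(r)$ the largest index at which it is attained. Let $Z_\alpha$ be the zero set of $f_\alpha$. For $z\notin Z_\alpha\cup\{0\}$ define $d_\alpha$ and $\Delta_\alpha$ by
\begin{equation}\label{Delta}
d_\alpha(z)=\min\Big\{1,\frac{\dist(z,Z_\alpha)}{|z|}\Big\},\qquad
|f_\alpha(z)|=\mu(|z|)\,d_\alpha(z)\,e^{\Delta_\alpha(z)}.
\end{equation}
The relation
\begin{equation}\label{pits}
\Delta_\alpha(z)=o(\log\mu(|z|)),\qquad z\to\infty,
\end{equation}
is the pits effect in a precise form. It says that for fixed $\theta<1$ the set $\{|f_\alpha|<\mu^\theta\}$ lies, far from the origin, between two systems of discs centered at the zeros, both with radii $|z|\mu(|z|)^{\theta-1+o(1)}$.

We call $(c_n)$ {\em smooth} if $c_n=e^{-\varphi(n)}$ for large $n$, where $\varphi$ is holomorphic for large $|\zeta|$ in some angle $|\arg\zeta|<\theta_0$, and for some $A>0$
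\begin{equation}\label{smooth}
|\varphi''(\zeta)|\le\frac{A}{|\zeta|}\ \mbox{ there},\qquad \Re\varphi''(x)\ge\frac1{Ax}\ \mbox{ for large real }x.
\end{equation}
Examples are $(n!)^{-1/\rho}$ and $1/\Gamma(1+n/\rho)$. For smooth coefficients, $\log r=\Re\varphi'(\nu)+O(1/\nu)$ and $\log\mu(r)\asymp\nu$, where $\nu=\nu(r)$. The arithmetic of $\alpha$ enters only through
$$\lambda(x)=\min_{s=1,2,\ldots}\big(s+x\|2s\alpha\|\big),$$
where $\|\cdot\|$ is the distance to $\Z$. This function is non-decreasing, and it tends to infinity exactly when $\alpha$ is irrational. By Dirichlet's theorem $\lambda(x)\le2\sqrt x$ for $x\ge1$, and $\lambda(x)\asymp\sqrt x$ if $\alpha$ is badly approximable. Finally, let
$$w_k=-\frac{c_{k-1}}{c_k}\,e\big(-(2k-1)\alpha\big)$$
be the point where the terms of degrees $k-1$ and $k$ cancel. In Theorems 1 and 2 the positive constants $\lambda_0,c,C$, and those implied by $O$ and $\asymp$, depend on $f$ but not on $\alpha$.

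\head{Theorem 1.} {\em Let $(c_n)$ be smooth and $\alpha$ real. If $\nu=\nu(|z|)$ satisfies $\lambda(\nu)\ge\lambda_0$, then
\begin{equation}\label{main}
\Delta_\alpha(z)=\frac34\log\nu+O\Big(\frac{\nu}{\lambda(\nu)^2}\Big).
\end{equation}
In particular, $(\ref{pits})$ holds for every irrational $\alpha$. The error term is sharp: if $\lambda(k)\ge\lambda_0$ and $|z/w_k-1|\le c/\lambda(k)$, then}
\begin{equation}\label{sharp}
\Delta_\alpha(z)\le\frac34\log k+C-\frac{ck}{\lambda(k)^2}.
\end{equation}

\head{Theorem 2.} {\em Let $(c_n)$ be smooth and $\alpha$ real. Let $z_1,z_2,\ldots$ be the zeros of $f_\alpha$, listed with multiplicity in order of increasing modulus. If $\lambda(k)\ge\lambda_0$, then $z_k$ is simple and
$$z_k=w_ke^{\xi_k},\qquad \xi_k=O\Big(\frac1{\lambda(k)^2}\Big),\qquad \xi_{k+1}-\xi_k=O\Big(\frac1{k\lambda(k)^2}\Big).$$
The distance from $z_k$ to the nearest other zero is $\asymp|z_k|\lambda(k)/k$.}
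\medskip

For $c_n=1/n!$ and every irrational $\alpha$ we obtain, with $r=|z|$,
$$\log|f_\alpha(z)|=r-\frac34\log r+\log\dist(z,Z_\alpha)+O\big(r/\lambda(r)^2\big).$$
So the pit $\{|f_\alpha|<e^{\theta|z|}\}$ around $z_k$ has radius $e^{-(1-\theta+o(1))k}$. Moreover,
$$|z_{k+1}|-|z_k|\to1,\qquad \min_{j\ne k}|z_j-z_k|\asymp\lambda(k)\to\infty.$$
The number of zeros in $|z|\le r$ is $r+O(r/\lambda(r)^2)$, which is $r+O(1)$ for badly approximable $\alpha$.

The proof starts from the transformation of theta series, whose use in such questions goes back to Hardy and Littlewood \cite{HL}. For $c_n=1/n!$, the choice of a shortest lattice vector, the expansion in odd frequencies and the balance of two saddle points all appear in \cite[\S3]{XZ}. Finer approximations to individual zeros than $w_k$ are constructed there, so no novelty is claimed for $z_k\sim w_k$ in that case. We obtain the separation by interpolating $\xi_k$ holomorphically in $k$.

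We first set up the local picture. Fix $X\ge1$ with $\lambda=\lambda(X)\ge\lambda_0$; then $X\ge\lambda^2/4$ is large. Constants $\delta,\delta_1,\delta_2,1/\lambda_0$ are chosen in this order, each small compared with the previous ones. Put $T=\delta X$. By (\ref{smooth}) and Cauchy's inequality, $\varphi'''=O(X^{-2})$ in $|\zeta-X|\le5T$, with a constant independent of $\delta$. Let
$$W(x)=\varphi'(x)-4\pi i\alpha x+\pi i,$$
and let $sW'(X)+2\pi ip$, $s\ge0$, be a shortest non-zero vector of the lattice $W'(X)\Z+2\pi i\Z$. The length of any vector of this form is $\asymp s/X+|2s\alpha-p|$. So the shortest one has length $\asymp\lambda/X$, with $s\ge1$ and $\gcd(s,p)=1$. For complex $x$ with $|x-X|\le T$ put
$$\kappa=\Re\varphi''(x),\quad\omega=sW'(x)+2\pi ip,\quad\tau=\frac{2\pi i}{s\omega},\quad H=\Im\tau=\frac{2\pi\kappa}{|\omega|^2}.$$
The lattice $W'(x)\Z+2\pi i\Z$ has covolume $2\pi\kappa$, so $H\ge\sqrt3/2$ at $x=X$ by Hermite's inequality. As $x$ varies, $\kappa$ and $\omega$ change by factors $1+O(\delta)$. Hence
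\begin{equation}\label{sizes}
\kappa\asymp1/X,\quad|\omega|\asymp\lambda/X,\quad s\le C\lambda,\quad H\asymp X/\lambda^2,\quad H\ge4/5.
\end{equation}
The remainder $R(t)=\varphi(x+t)-\varphi(x)-\varphi'(x)t-\varphi''(x)t^2/2$ satisfies
\begin{equation}\label{R}
|R''(t)|\le C|t|/X^2\le\kappa/10,\qquad|t|\le3T.
\end{equation}
Fix a smooth even function $\psi$, $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The function
$$G(x,v)=\sum_{t\in\Z+1/2}\psi(t/T)\exp\big(\pi it+vt-W'(x)t^2/2-R(t)\big)$$
is holomorphic in both variables. We write $v=\omega y$ and consider $|y|\le3H$, so that $v=O(1/\lambda)$.

If $x\in\Z+1/2$, we call $y$ the coordinate of the point $z=e^{W(x)+v}$ in the {\em chart} $x$. Substituting $n=x+t$ in the series for $f_\alpha$ gives
\begin{equation}\label{chart}
f_\alpha(z)=P\widetilde G(x,v),\qquad\widetilde G=G+O(e^{-cX}),\qquad -C\le\log\frac{\mu(|z|)}{|P|}\le CH,
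\end{equation}
where $P=\exp\big(x(W(x)+v)-\varphi(x)+2\pi i\alpha x^2\big)$. Indeed, $\log|c_nz^n/P|$ is at most $|vt|-\kappa t^2/3$ for $|t|\le3T$, and it is concave in $n$ from some fixed $n_0$ on. The terms with $n<n_0$ are dominated by the term with $n=n_0$.

\head{Lemma 1.} {\em For $|y|\le3H$,
$$G=\sqrt{2\pi/\omega}\;e^{\pi iy^2/\tau}\sum_{j\in\Z+1/2,\ |j|\le\delta_1\lambda}\sigma_j\exp\big(\pi i\tau j^2+2\pi ijy+\epsilon_j\big).$$
Here the constants $\sigma_j$ satisfy $|\sigma_j|=1$ and $\sigma_{-j}=-\sigma_j$. The $\epsilon_j$ are holomorphic in $(x,v)$, and $|\epsilon_j|\le C|j|^3H/\lambda$ with $C$ independent of $\delta_1$. For $x\in\Z+1/2$ the same formula holds for $\widetilde G$, with $\epsilon_{1/2}$ changed by $O(e^{-cX})$.}

\pf{Proof.} Put $b=\omega/s$, so that $\Re b=\kappa$. The function $\chi(t)=\exp(\pi it+\pi ipt^2/s)$ on $\Z+1/2$ is odd, and $\chi(t+s)=(-1)^{s+p+sp}\chi(t)=-\chi(t)$. Poisson's formula in each class modulo $s$ gives $G=\sum_{j\in\Z+1/2}g_jI_j$, where
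$$g_j=\frac1s\sum_{t\bmod s}\chi(t)e(-jt/s),\qquad I_j=\int_\R\psi(t/T)e^{S(t)}dt,$$
and, with $t_j=s(y+j\tau)$,
$$S(t)=\Big(v+\frac{2\pi ij}s\Big)t-\frac{bt^2}2-R(t)=\frac{\pi i(y+j\tau)^2}{\tau}-\frac{b(t-t_j)^2}2-R(t).$$
We have $g_{-j}=-g_j$, and squaring the Gauss sum gives $|g_j|^2=1/s$. Put $\sigma_j=\sqrt s\,g_j$. Note that $\Re S\le-\kappa T^2/3$ for real $t$ with $T\le|t|\le2T$.

Let $|j|\le\delta_1\lambda$. By (\ref{sizes}), $|t_j|\le C|j|X/\lambda$ and $|b\Im t_j|\le C|j|/\lambda$. By (\ref{R}), the map $t\mapsto t_j-R'(t)/b$ is a contraction of the disc $|t|\le2|t_j|$. Its fixed point $t^*$ is a critical point of $S$, and $|b(t^*-t_j)|\le C|t_j|^2/X^2$. Therefore $|b\Im t^*|\le C\delta_1$ and
$$S(t^*)=\pi i(y+j\tau)^2/\tau+O(|j|^3H/\lambda),\qquad|\Re S(t^*)|\le C\delta_1^2X.$$
Also, by (\ref{R}),
\begin{equation}\label{saddle}
\big|S(t^*+u)-S(t^*)+bu^2/2\big|\le|u|^2\min\big\{\kappa/20,\ C(|t_j|+|u|)/X^2\big\}.
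\end{equation}
We deform $[-T,T]$ as follows. From each endpoint go vertically to the horizontal line through $t^*$. Then follow the shorter circular arc centered at $t^*$ to the line on which $b(t-t^*)^2\ge0$. Join the two resulting points along this line.

On the vertical segments $|S'|\le C|b|T$, so $S$ changes by $O(\delta_1T)$ and $\Re S\le-\kappa T^2/4$. On the arcs $\Re(bu^2)\ge\kappa|u|^2$, so $\Re S\le\Re S(t^*)-\kappa T^2/4$. On the last segment $bu^2=|b||u|^2$, and we use (\ref{saddle}) and $|b|\ge\kappa$. Altogether,
$$I_j=\sqrt{2\pi/b}\;e^{S(t^*)}\big(1+O(|t_j|/X+X^{-1/2})\big).$$
The last factor is $1+O(|j|/\lambda)$, so it has a small holomorphic logarithm. Thus $g_jI_j$ has the required form.

Let $|j|>\delta_1\lambda$. Then $\beta=2\pi j/s$ satisfies $|\beta|\ge c\delta_1X|b|$. Integrate by parts twice, integrating the factor $e^{i\beta t}$. This multiplies the bound for the integrand by $O(X^C/j^2)$. Now replace $[-T,T]$ by the other three sides of a rectangle of height $\delta_2/|b|$, in the half-plane where $|e^{i\beta t}|\le1$. At a point $t=t_1+it_2$ of these sides,
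$$\Re S\le-|\beta t_2|-\kappa t_1^2/3+\delta_2|t_1|+C(\delta_2^2+1/\lambda)X.$$
This is at most $-cX$: on the vertical sides because $|t_1|=T$, and on the horizontal side because $|\beta t_2|\ge c\delta_1\delta_2X$. So all these $j$ together contribute $O(e^{-cX})$.

The term $j=1/2$ has modulus at least $e^{-CH}\ge e^{-CX/\lambda^2}$. Hence this contribution, and also the difference $\widetilde G-G$, can be absorbed in $\epsilon_{1/2}$.\done

Consider the rectangles
$$\Omega=\{|\Re y|\le2H,\ |\Im y|\le\tfrac23H\},\qquad\Omega_0=\{|\Re y|\le H,\ |\Im y|\le\tfrac35H\},$$
and put $Y=y+(\epsilon_{1/2}-\epsilon_{-1/2})/(2\pi i)$. In $\Omega$ we have $Y=y+O(H/\lambda)$ and, by Cauchy's inequality, $dY/dy=1+O(1/\lambda)$.

\head{Lemma 2.} {\em At every zero $y\in\Omega$ of $G$, the value of $Y$ is within $O(1/\lambda)$ of an integer, which we call the label of the zero. Each integer $m$ with $|m|\le3H/2$ is the label of exactly one zero, and this zero is simple. If $y\in\Omega_0$ is at distance $\varrho>0$ from the zeros of $G$ in the $y$-plane, then
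\begin{equation}\label{logG}
\log|G|=-\tfrac12\log|\omega|-\pi H/4+\log\min\{1,\varrho\}+O(1+|y|+H/\lambda).
\end{equation}
The same holds for $\widetilde G$.}

\pf{Proof.} Put $\epsilon=(\epsilon_{1/2}+\epsilon_{-1/2})/2$ and write $2\pi ijy+\epsilon_j=2\pi ijY+\epsilon+\epsilon_j^*$. Then $\epsilon^*_{\pm1/2}=0$ and $|\epsilon^*_j|\le C|j|^3H/\lambda\le j^2H/10$. In $\Omega$ we have $|\Im Y|\le0.7H$, so for $j\ge3/2$
$$q_j:=\big|e^{\pi i\tau(j^2-1/4)}\big|\,e^{(2j-1)\pi|\Im Y|}\le e^{-\pi H(j-0.5)(j-0.9)}\le e^{-0.8Hj^2}.$$
If all $\epsilon_j^*$ are replaced by $0$, the sum in Lemma 1 becomes $U\sin\pi Y$, where
$$U=2i\sigma_{1/2}e^{\pi i\tau/4+\epsilon}\Big(1+\sum_{3/2\le j\le\delta_1\lambda}\frac{\sigma_j}{\sigma_{1/2}}\,e^{\pi i\tau(j^2-1/4)}\frac{\sin2\pi jY}{\sin\pi Y}\Big).$$
Since $H\ge4/5$, the first bound for $q_j$ shows that the inner sum has modulus at most $\sum2jq_j<0.7$. So $\log|U|=-\pi H/4+O(1+H/\lambda)$. Moreover, $\sum q_j\,j^3(H/\lambda)e^{j^2H/10}=O(1/\lambda)$. Restoring the $\epsilon_j^*$, we find that the sum in Lemma 1 equals
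$$U\cdot\big(\sin\pi Y+O(\lambda^{-1}e^{\pi|\Im Y|})\big).$$
Now $|\sin\pi Y|\asymp e^{\pi|\Im Y|}\min\{1,\dist(Y,\Z)\}$. Rouch\'e's theorem in the discs $|Y-m|\le1/10$ gives the statements on zeros. Outside these discs (\ref{logG}) is immediate, since $|y^2/\tau|\le2|y|$ in $\Omega_0$. Inside them, divide the second factor by the linear function vanishing at its zero, and apply the maximum principle to the quotient and its reciprocal.\done

{\em Proof of Theorem 2.} Let $v=\eta(x)$ be the zero of $G(x,\cdot)$ with label $0$. It is unique and simple, so $\eta$ is holomorphic in $|x-X|<T$. Moreover, $|\eta|\le C|\omega|H/\lambda\le C/\lambda^2$. By Cauchy's inequality, $\eta'=O(X^{-1}\lambda^{-2})$ for $|x-X|\le2T/3$.

For an integer $k$ with $|k-X|\le T/2$, let $v=\eta_k$ be the zero of $\widetilde G(k-\frac12,\cdot)$ with label $0$. By Rouch\'e's theorem, $\eta_k=\eta(k-\frac12)+O(e^{-cX})$. So $f_\alpha$ has the simple zeros
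\begin{equation}\label{zeta}
\zeta_k=e^{W(k-1/2)+\eta_k},\qquad\eta_k=O(\lambda^{-2}),\qquad\eta_{k+1}-\eta_k=O(X^{-1}\lambda^{-2}).
\end{equation}
Their moduli strictly increase, since $\Re W'\asymp1/X$. We show in three steps that $\zeta_k=z_k$. Let $\mathcal A$ be the annulus where $\log|z|=\Re\varphi'(x)$ for some real $x$ with $|x-X|\le T/4$.

First, {\em every $z\in\mathcal A$ has a coordinate $y\in\Omega_0$ in some chart $x$ with $|x-X|\le T/3$.} Choose a half-integer $x_1$ with $\log|z|=\Re W(x_1)+O(1/X)$. The lattice $W'(x_1)\Z+2\pi i\Z$ has the primitive vector $\omega$ and covolume $|\omega|^2H$. So there is an integer $n$ such that, modulo $2\pi i$,
$$\log z=W(x_1)+nW'(x_1)+\omega y_1,\qquad|\Re y_1|\le1/2,\quad|\Im y_1|\le H/2.$$
Taking real parts gives $n=O(X/\lambda)$. Hence $W(x_1)+nW'(x_1)$ differs from $W(x_1+n)$ by $O(\lambda^{-2})=O(|\omega|H/\lambda)$. In passing from $x_1$ to $x_1+n$, the quantities $\omega$ and $H$ change by factors $1+O(1/\lambda)$. So $x=x_1+n$ is as required.

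Second, {\em every zero in $\mathcal A$ is one of the $\zeta_k$.} In the chart $x=k-\frac12$ just found, it has a label of modulus at most $3H/2$. In this chart $\zeta_{k+ms}$ has the coordinate
$$y_m=\big(W(x+ms)-W(x)+2\pi ipm+\eta_{k+ms}\big)/\omega.$$
For $|m|\le3H/2$ we have $ms=O(X/\lambda)$. So (\ref{sizes}) and (\ref{zeta}) give $y_{m+1}-y_m=1+O(1/\lambda)$. It follows that $y_m=m+O(H/\lambda)$ lies in $\Omega$, and that the labels of consecutive $y_m$ differ by $1$. Thus $y_m$ is the zero with label $m$, which proves the claim.

Third, we count the zeros. Let $X=k$ be an integer. We deform $f_\alpha$ in two stages. Multiply the terms with $|n-k|>3T$ by a factor decreasing from $1$ to $0$. Then move $\varphi$ linearly to its quadratic Taylor polynomial at $k$. This preserves $\varphi''(X)$, the bound for $\varphi'''$ and (\ref{chart}), so everything above applies throughout. The zeros $\zeta_k,\zeta_{k+1}$ move continuously, and the circle $|z|^2=|\zeta_k\zeta_{k+1}|$ never contains a zero. Hence the number of zeros inside it is constant. At the end we have a constant multiple of
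$$z^k\sum_{|m|\le3T}e^{-W'(k)m^2/2}(z/z^*)^m,\qquad z^*=-e^{W(k)}.$$
Now $R=0$, so the proof of Lemma 1 gives $\epsilon_{\pm1/2}=O(e^{-cX})$. Also $G(x,0)=0$ by oddness. Hence $\eta=0$ and $|\zeta_k|<|z^*|<|\zeta_{k+1}|$. The last sum is invariant under $z/z^*\mapsto z^*/z$, so its winding number on $|z|=|z^*|$ is zero. There are thus exactly $k$ zeros inside the circle. For the original function this means that $\zeta_k=z_k$ and $\zeta_{k+1}=z_{k+1}$.

Since $w_k=\exp\big(W(k-\frac12)+O(k^{-2})\big)$ and $\lambda^2\le4k$, the estimates for $\xi_k$ follow from (\ref{zeta}). By Lemma 2, the distance from $y_0$ to the nearest other zero is $\asymp1$. In the $z$-plane it is $\asymp|z_k\omega|\asymp|z_k|\lambda/k$.\done

{\em Proof of Theorem 1.} Take $X=\nu$. Then $z\in\mathcal A$, so $z$ has a coordinate $y\in\Omega_0$ in some chart. In Lemma 2 for $\widetilde G$ we have $\varrho\le2H$ and $d_\alpha(z)\asymp|\omega|\varrho$. So (\ref{chart}) and (\ref{logG}) give $\Delta_\alpha(z)=-\frac32\log|\omega|+O(H)$. Since $|\omega|^{-2}\asymp XH$, this is (\ref{main}).

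For (\ref{sharp}), take $X=k$ and the chart $k-\frac12$. Then $|y|$ is at most a small multiple of $H$, and the same formulas give $\Delta_\alpha(z)\le\frac34\log(XH)-H/2+C$.\done

Now we turn to arbitrary coefficients. Here some irrational $\alpha$ must be excluded, because $c_n=e(-\alpha_0n^2)/n!$ gives $f_{\alpha_0}=e^z$. For $f$ of order $\rho$ and $0<\gamma\le1$, let $E_\gamma$ be the set of real $\alpha$ for which the relation
$$\Delta_\alpha(z)=o(|z|^{\gamma\rho}),\qquad z\to\infty,$$
{\em fails}. We write $\dim$ for the Hausdorff dimension.

\head{Theorem 3.} {\em Let $f$ be any entire function of order $\rho$, $0<\rho<\infty$. Then
\begin{equation}\label{a}
\dim E_\gamma\le\frac{3(1-\gamma)}{2-\gamma}.
\end{equation}
In particular, $\dim E_1=0$. If the sequence of moduli $|c_n|$ is smooth, then}
\begin{equation}\label{b}
\dim E_\gamma\le\frac32(1-\gamma).
\end{equation}

So whenever $\log\mu(r)\ge cr^\rho$ for large $r$, the pits effect (\ref{pits}) holds for all $\alpha$ outside a set of dimension zero. This applies to all coefficients allowed in \cite[Theorem 5]{EO}, and to $c_n=e(Q(n))/n!$ for any real polynomial $Q$. For almost every $\alpha$ the error in (\ref{Delta}) is $O(|z|^{\rho/2+\epsilon})$, and it is $O(|z|^{\rho/3+\epsilon})$ if the moduli are smooth.

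The proof has two steps. Lemma 3 shows that, for most $\alpha$, wherever $f_\alpha$ and $f_\alpha'$ are both very small, many further derivatives are small. Lemma 4 shows that this happens for few $\alpha$. We use the following two results.

\head{Quantifier elimination} (\cite[Chapters 11 and 14]{BPR}). {\em A subset of $\R$ defined by a first order formula with at most $\ell$ variables and $\ell$ real polynomial inequalities, of degrees at most $N\ge2$, is a union of at most $N^{C(\ell)}$ points and intervals.}

\head{The large sieve} (\cite{M}). {\em If $\alpha_1,\ldots,\alpha_K$ are $\delta$-separated modulo $1$, then}
$$\sum_{|l|\le V}\Big|\sum_{k=1}^Ke(l\alpha_k)\Big|^2\le(2V+1+1/\delta)K.$$

For an integer $N\ge2$ put
$$F_j(\alpha,z)=\sum_{n\le N}n^jc_ne(\alpha n^2)z^n.$$
The next lemma combines the Schr\"odinger equation $\partial_\alpha F_j=2\pi iF_{j+2}$ with a selection of curves, as in Yomdin's quantitative Sard theory \cite{YC}.

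\head{Lemma 3.} {\em Let $a,L>0$, $j\ge0$ and $0<r<r'\le2r$. The set of $\alpha\in[0,1]$ for which some $z$ satisfies
$$r\le|z|\le r',\qquad|F_j|\le a,\qquad|F_{j+1}|\le a,\qquad|F_{j+2}|\ge La$$
is covered by $N^C$ intervals of length $2/L$, with an absolute constant $C$.}

\pf{Proof.} The conditions are polynomial inequalities of degree at most $4N^2$ in the real and imaginary parts of $z$ and $q=e(\alpha)$. Parametrize the upper and the lower half of the circle $|q|=1$ by $\Re q$. For each admissible $q$ choose the lexicographically least admissible $z$. This is a semialgebraic function of one variable, so it is $C^1$ outside a finite set.

That finite set is defined by a formula of bounded length. So are the sets on which the derivatives of $\Re z$, $\Im z$, $\Re F_j$, $\Im F_j$ along the chosen curve have given signs. Hence our set is a union of $N^C$ points and intervals, and on each interval these four functions are $C^1$ and monotone. On such an interval $J$ we have $\int|dF_j|\le4a$ and $\int|dz/z|\le8$. The identity
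$$dF_j=2\pi iF_{j+2}\,d\alpha+F_{j+1}\,dz/z$$
now gives $2\pi La|J|\le12a$.\done

The use of a Hilbert--Schmidt bound in the next proof, to show that all but a few coefficients are small, follows Nazarov's treatment of Zygmund's theorem on lacunary series \cite{Na}.

\head{Lemma 4.} {\em Let $\epsilon>0$, and let $B,M$ be integers with $B\ge B_0(\epsilon)$ and $B^{1/2+\epsilon}\le M\le B$. Put $D=B/M$, and let $|b_h|\le|b_0|=1$ for $|h|\le B$. Consider the $\alpha\in\R/\Z$ for which some $\zeta$ with $\big|\log|\zeta|\big|\le1/(100D)$ satisfies
\begin{equation}\label{flat}
\Big|\sum_{|h|\le B}h^jb_he(\alpha h^2)\zeta^h\Big|\le e^{-M},\qquad0\le j\le M.
\end{equation}
These $\alpha$ are covered by at most $B^\epsilon D^2$ intervals of length $2/(BD)$.}

\pf{Proof.} Otherwise there are $K>B^\epsilon D^2$ such points $\alpha_k$ which are $1/(BD)$-separated. Let $\zeta_k=|\zeta_k|e(\theta_k)$ correspond to them, and put $n=\lfloor MB^{-\epsilon/2}\rfloor$. Call a polynomial {\em admissible} if its degree is at most $n$ and the sum of the moduli of its coefficients is at most $2^n$. For admissible $P$,
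\begin{equation}\label{small}
\Big|\sum_{|h|\le B}P(h)b_he(\alpha_kh^2+\theta h)\Big|\le e^{-M/2},\qquad|\theta-\theta_k|\le\frac1{1000D}.
\end{equation}
Indeed, $e(\theta h)=\zeta_k^he^{wh}$ with $|w|\le1/(50D)$. For $|h|\le B$, the function $e^{wh}$ differs from its Taylor polynomial of degree $\lfloor M/2\rfloor$ by at most $2e^{-M}$. So by (\ref{flat}) the left side of (\ref{small}) is at most $C(2B)^{n+1}e^{-M}$, and $n\log B=o(M)$.

Let $\mathcal Q(a)$ be the average of $|\sum_{|h|\le B}a_he(\alpha_kh^2+\theta h)|^2$ over $k$ and over the intervals in (\ref{small}). The matrix $\Gamma$ of this Hermitian form has ones on the diagonal. Its entry $(h+d,h)$ has modulus at most
$$C\min\{1,D/|d|\}\,\Big|\frac1K\sum_ke(\alpha_kd^2+\theta_kd)\,e(2dh\alpha_k)\Big|.$$
Square and sum over $h$, majorizing the indicator of $|h|\le B$ by $2(1-|h|/2B)_+$. Since the Fej\'er kernel is non-negative, the resulting sum can only increase when the factors $e(\alpha_kd^2+\theta_kd)$ are removed. With $\sigma(l)=K^{-1}\sum_ke(l\alpha_k)$ we get
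$$\|\Gamma-I\|_{HS}^2\le C\sum_{0<|d|\le2B}\min\{1,D^2/d^2\}\sum_{|h|\le2B}|\sigma(2dh)|^2.$$
The terms with $h=0$ contribute $O(D)$. Each $l\ne0$ has $B^{o(1)}$ representations $l=2dh$, by the divisor bound. So by the large sieve, the sum of $|\sigma(2dh)|^2$ over the terms with $h\ne0$ and $|d|\le2^iD$ is at most $B^{o(1)}2^iBD/K$. Summing over $i\ge0$ with weights $4^{-i}$, we obtain
$$\|\Gamma-I\|_{HS}^2\le CD+B^{o(1)}BD/K\le MB^{-\epsilon+o(1)}\le n/4.$$
Thus $\Gamma$ has at most $n$ eigenvalues less than $1/2$.

Choose a polynomial $P\ne0$ of degree at most $n$ such that the vector $(P(h)b_h)$ is orthogonal to the corresponding eigenvectors. Normalized as $P(h)=\prod_i(h-u_i)/\max\{1,|u_i|\}$, it is admissible. So (\ref{small}) gives $\sum|P(h)b_h|^2\le2e^{-M}$.

Let $\Sigma$ be the set of integers at distance less than $1/2$ from some root $u_i$. It has at most $n$ elements. For $h\notin\Sigma$, $|h|\le B$, we have $|P(h)|\ge(4B)^{-n}$, and hence $|b_h|\le e^{-M/3}$. Finally apply (\ref{small}) to the admissible polynomial $\prod_{g\in\Sigma\setminus\{0\}}(1-h/g)$. The term $h=0$ has modulus $1$, and all other terms together are $o(1)$. This is a contradiction.\done

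{\em Proof of Theorem 3.} We may assume that $\alpha\in[0,1]$, that $\gamma>1/2$ in (\ref{a}), and that $\gamma>1/3$ in (\ref{b}). Choose $\gamma'<\gamma$ close to $\gamma$, and $\rho'>\rho$ with $\gamma'\rho'<\gamma\rho$. For a large integer $m$ we treat the annulus $e^m\le|z|\le e^{m+1}$. Put
$$N=\lceil e^{m\rho'}\rceil,\qquad M=\lceil N^{\gamma'}\rceil,\qquad L=\exp(\log^2N).$$
Let $B=N$ for (\ref{a}), and $B=\lceil\sqrt{MN}\log^2N\rceil$ for (\ref{b}). In both cases Lemma 4 applies with any small $\epsilon$. By Cauchy's inequality, $|c_nz^n|\le e^{-n}$ for $n>N$ and $|z|\le e^{m+2}$. So $F_0$ and $F_1$ differ from $f_\alpha$ and $zf_\alpha'$ by $O(Ne^{-N})$, and $\nu(|z|)\le N$.

Divide the annulus into $N$ annuli $r\le|z|\le re^{1/N}$. On each of them $\mu$ varies by a factor at most $e$. Apply Lemma 3 to each of them and to each $j\le M$, with $a=L^{j-2M}\mu(r)$. Let $E_m'$ be the union of the resulting $N^C$ intervals of length $2/L$.

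Next choose $O(D)$ radii $r_0$ such that every $z$ in the annulus satisfies $\big|\log|z/r_0|\big|\le1/(100D)$ for one of them. For each $r_0$ put $\nu=\nu(r_0)$ and
$$b_h=c_{\nu+h}r_0^{\nu+h}/\mu(r_0)\quad\mbox{if }0\le\nu+h\le N,\qquad b_h=0\quad\mbox{otherwise}.$$
Let $E_m''$ be the union of the $O(B^\epsilon D^3)$ intervals of length $2/(BD)$ given by Lemma 4. We claim that for $\alpha\notin E_m'\cup E_m''$,
\begin{equation}\label{lower}
\max\{|F_0|,|F_1|\}\ge e^{-1}L^{-2M}\mu(|z|),\qquad e^m\le|z|\le e^{m+1}.
\end{equation}

Suppose that this fails at $z$. Since $\alpha\notin E_m'$, induction on $j$ gives $|F_j|,|F_{j+1}|\le L^{j-2M}\mu(r)$ for $j\le M$. In particular $|F_j|\le L^{-M}\mu(|z|)$. Take $r_0$ close to $|z|$ as above, and put $\zeta=e(2\alpha\nu)z/r_0$. Expanding $(n-\nu)^j$ in powers of $n$, we get
$$\Big|\sum_hh^jb_he(\alpha h^2)\zeta^h\Big|\le(N+1)^ML^{-M}\max_h|b_h\zeta^h|,\qquad j\le M.$$
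For $|h|\le B$ we have $|b_h\zeta^h|\le e^M$. In the case (\ref{a}) there are no other terms. In the case (\ref{b}), condition (\ref{smooth}) gives $|b_h|\le Ce^{-ch^2/N}$, so $|b_h\zeta^h|\le L^{-M}$ for $|h|>B$. In both cases (\ref{flat}) follows, contrary to $\alpha\notin E_m''$. This proves (\ref{lower}).

Now fix $z$ and put $g(v)=f_\alpha(ze^v)/\mu(|z|)$ and $a=L^{-2M}/3$. For $|v|\le1/N$ the functions $g,g',g''$ are $O(N^3)$. This gives $\Delta_\alpha(z)\le C\log N$. If $|g(0)|\ge a^3$, then $\Delta_\alpha(z)\ge3\log a$. Otherwise $|g'(0)|\ge a$ by (\ref{lower}). Then Rouch\'e's theorem gives a zero of $g$ with $|v|\le2|g(0)|/a$, so $\Delta_\alpha(z)\ge\log a-C$. Thus
$$\Delta_\alpha(z)=O(M\log^2N)=o(|z|^{\gamma\rho}).$$

It follows that every $\alpha\in E_\gamma\cap[0,1]$ lies in infinitely many of the sets $E_m'\cup E_m''$. Since $N$ grows geometrically with $m$, the set $\limsup E_m'$ has dimension zero. The set $E_m''$ consists of $O(N^{3(1-\gamma')+\epsilon})$ intervals of length $O(N^{\gamma'-2})$ in the case (\ref{a}). In the case (\ref{b}) it consists of $O(N^{3(1-\gamma')/2+\epsilon})$ intervals of length $O(1/N)$. Letting $\epsilon\to0$ and $\gamma'\to\gamma$ gives both bounds.\done

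Finally we show that (\ref{b}) cannot be improved.

\head{Theorem 4.} {\em For every $\gamma\in[1/3,1)$ there is a function $f$ with $|c_n|=1/n!$ and $\dim E_\gamma=\frac32(1-\gamma)$. For $\gamma=1/3$ it can be chosen so that $E_{1/3}$ contains every irrational number.}
\medskip

We need a special case of a theorem of Beresnevich and Velani.

\head{Mass transference principle} (\cite{BV}). {\em Let $0<d<1$, $x_i\in\R$ and $r_i\to0$. If almost every real $x$ satisfies $|x-x_i|<r_i^d$ for infinitely many $i$, then the set of $x$ satisfying $|x-x_i|<r_i$ for infinitely many $i$ has dimension at least $d$.}

\pf{Proof of Theorem 4.} Put $d=\frac32(1-\gamma)$. Let $S$ run over the large powers of $2$, and put $N=S^{3/d}$, so that $N/S^2=N^\gamma$. The intervals $[N,2N)$ are disjoint. Divide each of them into $2S+1$ equal blocks, numbered by $l$, $|l|\le S$. Put
$$c_n=e(-4lS^{-3}n^2)/n!\quad\mbox{on the block }l,$$
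and $c_n=1/n!$ outside all blocks. Consider the points
$$x=p/s+4lS^{-3},\qquad S/2<s\le S,\quad\gcd(p,s)=1,\quad|p/s|\le S,\quad|l|\le S.$$

Suppose that $|\alpha-x|<3^{1/d}/N$ for one of them, with $S$ large. Let $k$ be an integer nearest to the center of the block $l$, and put $\alpha'=\alpha-4lS^{-3}$. Then $\|2s\alpha'\|=O(S/N)$, while $\|2s'\alpha'\|\ge1/(2S)$ for $1\le s'<s/2$. So for the number $\alpha'$ we have $\lambda(k)\asymp S$. By (\ref{sharp}), the function $g(z)=\sum e(\alpha'n^2)z^n/n!$ satisfies
$$|g(z)|\le\mu(|z|)\,e^{-cN^\gamma}$$
in a disc of radius $1$ centered on $|z|=k$. The difference $f_\alpha-g$ contains only terms with $|n-k|\ge N/(5S)$, so by Stirling's formula it obeys a bound of the same form. Hence so does $f_\alpha$.

By Jensen's formula $f_\alpha$ has $O(N)$ zeros in $|z|\le3N$. So our disc contains a point with $d_\alpha(z)\ge N^{-2}$, and there $\Delta_\alpha(z)\le-cN^\gamma$. Thus $\alpha\in E_\gamma$ whenever $|\alpha-x|<3^{1/d}/N$ holds for infinitely many of the points $x$.

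Every irrational $\alpha$ has infinitely many convergents $p/s$. They satisfy $|\alpha-p/s|<4S^{-2}$, where $S/2<s\le S$. With a suitable choice of $l$ this gives $|\alpha-x|<3S^{-3}=(3^{1/d}/N)^d$ infinitely often. For $d=1$ we conclude that $\alpha\in E_{1/3}$. For $d<1$ the mass transference principle gives $\dim E_\gamma\ge d$, and (\ref{b}) gives the opposite inequality.\done

Two questions are not settled here. For irregular moduli, Theorems 3 and 4 place the best exponent for almost every $\alpha$ between $1/3$ and $1/2$. For a polynomial phase of degree at least three with irrational leading coefficient, we do not know whether any value of the quadratic coefficient is really exceptional.

\end{document}
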